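# Inequivalence and superposition of incommensurate real and imaginary quasiperiodicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real and imaginary quasiperiodic potentials (QPs) with a common frequency obey an exact law of equivalence and superposition. For incommensurate frequencies, numerics suggested that all states localize beyond the line $V_R+V_I=t$, regardless of the frequencies and just as for two real QPs. We treat the incommensurate case analytically, with neither QP assumed weak, and prove an explicit sufficient criterion for extended states. For suitable pairs of metallic means, a positive measure of real energies is extended at every interior point of the proposed line, and beyond it. For other frequencies, extended states survive even outside the circle $V_R^2+V_I^2=t^2$, where every superposition with a common frequency is localized. For two real QPs of small frequency, the line is the exact asymptotic boundary. Thus neither the linear law nor the equivalence holds for incommensurate frequencies in general.

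---

A quasiperiodic potential (QP) may need a finite strength to localize a particle in one dimension, as the Aubry-André-Harper (AAH) model shows [1]. The transition survives gain and loss [2,3]. Cai and Jiang [4] found its general form for a real and an imaginary cosine with a common frequency, strengths $V_R,V_I$, and relative phase $\delta$. With hopping $t$, the Lyapunov exponent (LE) on the spectrum is

$$\gamma=\max\{0,\ln(V_{\rm eff}/t)\},\qquad V_{\rm eff}^2=V_R^2+V_I^2+2V_RV_I|\sin\delta|. \tag{1}$$

For incommensurate frequencies, Ref. [4] reported three numerical observations. The phase diagram is essentially independent of the frequencies. The last extended states disappear at $V_R+V_I=t$. Two real QPs behave in much the same way.

To our knowledge, no analytical work has tested these observations. Avila's global theory [5], which gives Eq. (1), applies to one frequency. The multi-frequency reducibility theory of Wang, You and Zhou [6] concerns weak complex potentials with one-sided Fourier support. Closest in method are the results of Fedotov and Klopp on extended states in Hermitian adiabatic systems [7], and the complex WKB analysis by Klopp and Oltman of a single nonreal cosine with frequency $1/N$ [8]. Two questions therefore remain. Is the line a true bound on extended states? Are real and imaginary QPs still interchangeable?

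In this paper we answer both questions in the negative. We state the results first and prove them in the Supplemental Material (SM).

***Model.—*** We study

$$H=-t\sum_j(c_j^\dagger c_{j+1}+{\rm h.c.})+\sum_jV_jc_j^\dagger c_j,$$
$$V_j=2V_R\cos(2\pi\beta_Rj+\theta_1)+2iV_I\cos(2\pi\beta_Ij+\theta_2), \tag{2}$$

with $V_R,V_I>0$, and with $t=1$ unless $t$ is shown. Deleting the factor $i$ gives the *Hermitian model*. After the gauge change $\phi_j\to(-1)^j\phi_j$, the transfer matrix for the single-particle amplitudes is

$$T_j=\begin{pmatrix}E-V_j&-1\\1&0\end{pmatrix}.$$

Angle brackets denote averages over phases, and $\gamma(E)=\lim_n n^{-1}\langle\ln\|T_n\cdots T_1\|\rangle$.

Let $\mathcal B$ be the set of real $E$ with $\sup_{n,\theta}\|T_n\cdots T_1\|<\infty$. Such an energy is in the spectrum and has $\gamma=0$. For every nonzero solution, $|\phi_j|^2+|\phi_{j-1}|^2$ stays between two positive constants. We call the Lebesgue measure $|\mathcal B|$ the *extended bandwidth*.

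Fix a reduced fraction $p/q$ with $q$ odd, allowing $0/1$, and put

$$\alpha=(\alpha_1,\epsilon)=2\pi\,(q\beta_R,\ q\beta_I-p).$$

We call the frequencies *admissible* if $\epsilon>0$ and

$$0<\alpha_1\le\epsilon^{3/2},\qquad |e^{im\cdot\alpha}-1|\ge\epsilon^7|m|^{-3}\quad(0\ne m\in\mathbb Z^2). \tag{3}$$

The second condition makes $1,\beta_R,\beta_I$ rationally independent. As $\epsilon\to0$, it removes a vanishing fraction of the pairs allowed by the first. For $p/q=0/1$, the metallic means $\beta_l=(\sqrt{l^2+4}-l)/2$ used in Ref. [4] give explicit examples: $(\beta_R,\beta_I)=(\beta_{l^2},\beta_l)$ is admissible for all large $l$ (SM III).

***Superposition with incommensurate frequencies.—*** At $\alpha=0$ the chain has period $q$. Chambers' formula [9] gives

$$\tfrac12{\rm tr}\,(T_{q-1}\cdots T_0)=P(x)-(iV_I)^q\cos q\theta_2,\qquad x=E-2V_R\cos\theta_1, \tag{4}$$

where $P$ is a real polynomial with leading term $x^q/2$. In particular, $P=x/2$ for $q=1$, and $P=[x^3-3(1-V_I^2)x]/2$ for $q=3$.

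For $0<\mu<1$, define $a(\mu)$ by

$$\frac1\pi\int_0^\pi{\rm arsinh}\,\frac{a-\cos\varphi}{\mu}\,d\varphi=\ln\frac1\mu . \tag{5}$$

For a single imaginary cosine, this equation is the limiting case, on the real axis, of a dominance condition between WKB actions in Ref. [8]. In SM I we show that the root is unique and that

$$1-\mu<a(\mu)<1. \tag{6}$$

**Theorem 1.** *Fix $V_R>0$, $0<V_I<1$ and $p/q$ with $q$ odd. Let*

$$\mathcal W=\{E\in\mathbb R:\ |P(x)|<a(V_I^q)\ \text{ for all }x\in[E-2V_R,E+2V_R]\}.$$

*Then $|\mathcal W\setminus\mathcal B|\to0$ as $\epsilon\to0$ through admissible frequencies.*

The states constructed in SM II are exact quasiperiodic Bloch waves of the infinite chain, for every $(\theta_1,\theta_2)$. The proof compares two exponentials. Backscattering from the slow modulation is at most $e^{-(2I_1-o(1))/q\epsilon}$, while gain and loss amplify it by at most $e^{(2I_2+o(1))/q\epsilon}$. The actions $I_1,I_2$ are explicit, and $\mathcal W$ is the window where $I_1>I_2$.

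Two cases are of particular interest.

*(i) $p/q=0/1$.* Here $\mathcal W=\{|E|<2[a(V_I)-V_R]\}$, so

$$\liminf_{\epsilon\to0}|\mathcal B|\ge4\,[a(V_I)-V_R]. \tag{7}$$

By Eq. (6), the right side is positive on an open neighborhood of the whole segment $V_R+V_I=1$, $0<V_I<1$. The linear law therefore fails at every such point, already within the metallic mean family.

*(ii) $p/q=1/3$.* The open set $\mathcal W$ contains $E=0$, and hence $\liminf|\mathcal B|>0$, whenever $0<V_I<1$ and

$$4V_R^3-3(1-V_I^2)V_R+V_I^3\le1. \tag{8}$$

To see this, note that $P$ is odd and is convex for $x\ge0$. Equation (8) then gives $P\le1-V_I^3$ on $[0,2V_R]$. There we also have $P\ge-(1-V_I^2)^{3/2}\ge-(1-V_I^3)$. Now apply Eq. (6).

Region (8) contains the quarter disc $V_R^2+V_I^2\le1$, on which its left side is at most $V_R^3+V_I^3$. It also contains points outside the disc, such as $V_R=V_I=0.73$. At these strengths Eq. (1) gives $\gamma>0$ for every common frequency and every $\delta$. An incommensurate superposition can thus keep extended states that no coherent superposition keeps.

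For all frequencies, Herman's argument [10] gives $\gamma\ge\ln\max(V_R,V_I)$, which confines extended states to the unit square. The disc is tangent to this square at both axes. Hence no frequency-independent threshold can improve on Herman's at first order in the weaker QP.

***Inequivalence of real and imaginary QPs.—*** The line does have an exact meaning, but for two real QPs.

**Theorem 2.** *For the Hermitian model with admissible frequencies and $p/q=0/1$,*

$$\lim_{\epsilon\to0}|\mathcal B|=4\max\{0,\ 1-V_R-V_I\}. \tag{9}$$

Compare Eqs. (7) and (9) in the range $1-V_I\le V_R<a(V_I)$. With identical strengths and frequencies, the extended bandwidth tends to zero if the second QP is real. It stays bounded away from zero if that QP is imaginary.

The two models also differ deep in the localized regime, and there the frequencies need not be small. The following is an application of the continuity theorem of Duarte and Klein [11].

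**Theorem 3.** *Suppose ${\rm dist}(m_1\beta_R+m_2\beta_I,\mathbb Z)\ge c|m|^{-3}$ for some $c>0$ and all $m\neq0$. Let $V_>$ and $V_<$ be the larger and smaller strengths. As $t\to0$,*

$$\inf_{E\in\mathbb C}\gamma(E)=\ln\frac{V_>}{t}+\frac2\pi\int_0^{V_</V_>}\frac{\arctan u}{u}\,du+o(1). \tag{10}$$

*For the Hermitian model the same formula holds without the integral.*

This covers the golden and bronze means used in the figures of Ref. [4]. The extra term is the one in Kasteleyn's free energy of square-lattice dimers [12].

***Conclusion and discussion.—*** We have obtained a non-perturbative criterion for extended states when real and imaginary QPs have incommensurate frequencies. It shows that $V_R+V_I=t$ is not a frequency-independent boundary, and that extended states can outlast those of every coherent superposition. The equivalence of real and imaginary QPs fails both for the threshold and for the localization length.

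Theorem 1 is asymptotic in $\epsilon$. It does not locate the boundary for the golden and bronze means, so it does not conflict with the data of Ref. [4] at that pair. It also says nothing about where the first localized states appear. Whether Eq. (7) is an equality when its right side is positive remains open, as does the extension to $p$-wave pairing.

---

## Supplemental Material

We use the function

$$h(z)=|{\rm Im}\arccos z|=\langle\ln|2z-2\cos\varphi|\rangle_\varphi .$$

Its level curves are ellipses with foci $\pm1$, so it is nondecreasing in $|{\rm Re}\,z|$. Also $h(iw)={\rm arsinh}|w|$ for real $w$.

### I. The two actions and Eq. (6)

For $0\le d\le1$ define

$$I_1=\int_0^{{\rm arsinh}[(1-d)/\mu]}\arccos(d+\mu\sinh y)\,dy,\qquad I_2=\int_0^{\pi/2}h(d+i\mu\cos\varphi)\,d\varphi .$$

Put $\sigma(\varphi)={\rm arsinh}[(\cos\varphi-d)/\mu]$. Computing the area $I_1$ along the other axis gives $I_1=\pi\langle\max(\sigma,0)\rangle$. Averaging $\ln|2\cos\varphi-2d-2i\mu\cos\varphi'|$ in the two possible orders gives $I_2=\frac\pi2(\ln\mu+\langle|\sigma|\rangle)$. Therefore

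$$I_1-I_2=\frac\pi2\Phi(d),\qquad \Phi(d)=\ln\frac1\mu+\langle\sigma\rangle. \tag{S1}$$

The function $\Phi$ is strictly decreasing. We have $\Phi(0)=\ln(1/\mu)>0$, and $\Phi(1)<0$ because $I_1=0<I_2$ there. Its unique zero is $a(\mu)\in(0,1)$. It remains to prove $\Phi(1-\mu)>0$.

*Case $\mu\le3/5$.* Set $d=1-\mu$. We use $\arccos(1-z)\ge\sqrt{2z}$, and then Jensen's inequality for the probability measure $\frac32\sqrt{1-w}\,dw$ on $[0,1]$, whose second moment is $8/35$:

$$I_1\ge\sqrt{2\mu}\int_0^1\sqrt{\frac{1-w}{1+w^2}}\,dw\ge\frac23\sqrt{\frac{70\mu}{43}} .$$

If $\cos k=d+iw$ with $0<{\rm Re}\,k<\pi$, then $\sin{\rm Re}\,k\ge\sqrt{1-d^2}$ and $\sin{\rm Re}\,k\,|\sinh{\rm Im}\,k|=|w|$. Thus $h(d+iw)\le|w|/\sqrt{1-d^2}$, and

$$I_2^2\le\frac{\mu}{2-\mu}\le\frac57\mu<\frac{280}{387}\mu\le I_1^2 .$$

*Case $\mu\ge3/5$.* For $0\le d\le1-\mu$, the Cauchy–Schwarz inequality gives

$$\Phi'(d)^2\le\Big\langle\frac1{(d-\cos\varphi)^2+\mu^2}\Big\rangle\le\frac1{\mu\,|1-(d+i\mu)^2|^{1/2}}\le\frac1{\mu\sqrt{2\mu}} .$$

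Since $(1+\mu)^4<32\mu^3$ on $[3/5,1]$, we get $|\Phi'|<2/(1+\mu)$. Hence

$$\Phi(1-\mu)>\ln\frac1\mu-\frac{2(1-\mu)}{1+\mu}\ge0 .\qquad∎$$

### II. Proof of Theorem 1

The plan of an exponentially accurate adiabatic reduction followed by a KAM iteration is that of Ref. [7]. In place of complex WKB we use Fourier truncation on shrinking strips, in the spirit of Neishtadt's averaging [13]. The main task is to reach the full exponent $I_1$ with two frequencies, since an unspecified exponential bound could not beat the amplification. The last iteration is of Dinaburg–Sinai type [14], with the energy as Moser's counterterm [15].

**Notation.** Put $\mu=V_I^q$ and $M=T_{q-1}\cdots T_0$. Each application of $M$ advances $\theta$ by $\alpha$. Write

$$f^+(\theta)=f(\theta+\alpha),\qquad R_z={\rm diag}(e^{iz},e^{-iz}),\qquad f^\sharp(E,\theta)=\overline{f(\bar E,\bar\theta_1,\bar\theta_2+\pi)} .$$

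The involution $\sharp$ acts entrywise on matrices, and $M^\sharp=M$. Conjugating $M$ by $B$ means forming $(B^+)^{-1}MB$. We call a matrix $F$ *symmetric* if $F^\sharp=\sigma_xF\sigma_x$, where $\sigma_x,\sigma_z$ are Pauli matrices. Constants $c,C>0$ do not depend on the admissible $\alpha$.

Define $k$ as the principal arccosine of the right side of Eq. (4), so that $\cos k=P(x)\mp i\mu\cos q\theta_2$. Then $k^\sharp=k$.

**Step 0: choice of energies.** Let $\bar k(E)=\langle k\rangle$ on $\mathcal W$. For $|{\rm Re}\,z|<1$ we have

$$(1-z^2)^{-1/2}=\frac1\pi\int_{|u|>1}\frac{{\rm sgn}\,u\;du}{(u-z)\sqrt{u^2-1}} .$$

Averaging this at $z=\cos k$ over $\theta_2$ gives

$$\bar k'(E)=-\langle P'(x)\,\Omega(P(x))\rangle_{\theta_1},\qquad \Omega(w)=\frac1\pi\int_{|u|>1}\frac{du}{\sqrt{(u^2-1)[(u-w)^2+\mu^2]}} .$$

This expression is real analytic on all of $\mathbb R$ and negative for large $E$, so its zeros are isolated. Since $\mathcal W$ is open and bounded, it suffices to prove $|J\setminus\mathcal B|\to0$ for a compact interval $J\subset\mathcal W$ on which $\bar k'\neq0$.

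Choose $0<d<a(\mu)$ and a thin open rectangle $X\supset J+[-2V_R,2V_R]$, symmetric about the real axis, with $|{\rm Re}\,P|<d$ on $X$. Choose $s>0$ so that $x$ stays in a compact subset of $X$ when ${\rm dist}(E,J)\le s$ and $|{\rm Im}\,\theta_1|\le s$. From now on $I_1,I_2$ are evaluated at this $d$, so $I_1>I_2$ by Eq. (S1).

Put $\kappa(y)=\arccos(d+\mu\sinh qy)$ and let $y_*$ be its zero. For $|{\rm Im}\,\theta_2|\le y<y_*$ we have $|\cos{\rm Re}\,k|\le|{\rm Re}\cos k|\le\cos\kappa(y)$. Thus

$$\kappa(y)\le{\rm Re}\,k\le\pi-\kappa(y),\qquad \int_0^{y_*}\kappa\,dy=I_1/q. \tag{S2}$$

**Step 1: diagonalizing at $\alpha=0$.** At $\alpha=0$ the matrix $M$ depends only on $(x,\theta_2)$. It has distinct eigenvalues $e^{\pm ik}$ on the product of $X$ and the annulus $\{|{\rm Im}\,\theta_2|<y_*\}/2\pi\mathbb Z$. On a Stein manifold with $H^2(\cdot,\mathbb Z)=0$, such as this product, every holomorphic line bundle is trivial [16]. So there is a nowhere vanishing holomorphic eigenvector $b$ for $e^{ik}$. For $q=1$ one can take $b=(e^{ik},1)^T$.

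The vector $b^\sharp$ belongs to $e^{-ik}$. Conjugating the true $M$ by $B=(b,b^\sharp)$ gives the symmetric matrix

$$M_1=\begin{pmatrix}\lambda&r^\sharp\\ r&\lambda^\sharp\end{pmatrix},\qquad \lambda=e^{ik}+O(\epsilon),\quad r=O(\epsilon).$$

**Step 2: suppressing backscattering.** The direction $(1,u)^T$ is invariant under $M_1$ exactly when

$$\mathcal R(u):=u^+(\lambda+r^\sharp u)-\lambda^\sharp u-r$$

vanishes. We make $\mathcal R$ exponentially small.

By Eq. (S2) we can fix $y_*>y_0>\dots>y_N>0$ and $0<\kappa_n<\kappa(y_n)$ such that

$$\chi:=2\sum_{n<N}\kappa_n(y_n-y_{n+1})>2I_2/q. \tag{S3}$$

Put $s_n=s(1-\frac n{2N})$. Let $\|f\|_n$ be the supremum of the Sobolev $H^2$ norms of a holomorphic $f$ on the tori ${\rm Im}\,\theta={\rm const}$, taken over $|{\rm Im}\,\theta_1|\le s_n$, $|{\rm Im}\,\theta_2|\le y_n$ and ${\rm dist}(E,J)\le s$. This norm controls $\sup|f|$ and obeys $\|fg\|_n\le C\|f\|_n\|g\|_n$.

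Let $\Pi_n$ project on the Fourier modes with $|m_1|\le\epsilon^{-5/4}$ and $|m_2|\le2\kappa_n/\epsilon$. Set $Lw=e^{ik}w^+-e^{-ik}w$.

*Claim: for small $\epsilon$, $\Pi_nL$ is invertible on ${\rm Ran}\,\Pi_n$, with inverse bounded by $C$ in $\|\cdot\|_n$.*

Let $\xi$ multiply mode $m$ by $m\cdot\alpha/2$, so that $w^+=e^{2i\xi}w$. On ${\rm Ran}\,\Pi_n$ we have $|\xi|\le\kappa_n+\epsilon^{1/4}$. Fix $\kappa'\in(\kappa_n,\kappa(y_n))$. A trigonometric identity gives

$$Le^{-i\xi}=\frac{2i}{\sin2\kappa'}\sum_\pm F_\pm\,g_\pm^2,\qquad F_\pm=\sin(k\pm\kappa'),\quad g_\pm=\sqrt{\sin(\kappa'\pm\xi)} .$$

By Eq. (S2), ${\rm Re}\,F_\pm\ge c$ on each torus. The multipliers satisfy $g_\pm\ge c$ and $|g_\pm(m)-g_\pm(m')|\le C\epsilon|m-m'|$. The Fourier coefficients of $F_\pm$ on these tori decay exponentially, so Schur's test gives $\|[\Pi_nF_\pm\Pi_n,g_\pm]\|\le C\epsilon$. In the $L^2$ product on any one torus, it follows that

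$${\rm Re}\,(w,F_\pm g_\pm^2w)={\rm Re}\,(g_\pm w,F_\pm g_\pm w)+O(\epsilon)\|w\|^2\ge c\|w\|^2 .$$

This bounds the inverse in $L^2$ on every torus. Derivatives commute with $\Pi_n$ and $\xi$, and their commutators with $L$ are bounded. Differentiating $\Pi_nLw=f$ twice therefore gives the $H^2$ bound, which proves the claim.

Now start from $u_0=0$, and suppose that $\|u_n\|_n$ and $\|\mathcal R(u_n)\|_n$ are $O(\epsilon)$. We have

$$\mathcal R(u_n+w)=\mathcal R(u_n)+Lw+\mathcal N(w),$$

where $\mathcal N(0)=0$ and $\mathcal N$ has Lipschitz constant $O(\epsilon)$ on the unit ball. By the claim and the contraction principle, there is $w\in{\rm Ran}\,\Pi_n$, holomorphic in $E$, with

$$\Pi_n\mathcal R(u_n+w)=0,\qquad \|w\|_n\le C\|\mathcal R(u_n)\|_n .$$

Put $u_{n+1}=u_n+w$. Its residual has norm at most $C\|\mathcal R(u_n)\|_n$ and contains only modes outside the range of $\Pi_n$. On passing to $\|\cdot\|_{n+1}$, modes with large $m_2$ gain the factor $e^{-2\kappa_n(y_n-y_{n+1})/\epsilon}$. Modes with large $m_1$ gain the smaller factor $e^{-c\epsilon^{-5/4}}$. After $N$ steps, $u=u_N$ satisfies

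$$\|u\|_N\le C\epsilon,\qquad \|\mathcal R(u)\|_N\le Ce^{-\chi/\epsilon}.$$

Conjugating $M_1$ by $Q=\begin{pmatrix}1&u^\sharp\\u&1\end{pmatrix}$ makes both off-diagonal entries $O(e^{-\chi/\epsilon})$.

We next restore determinant one. The function $D=\det(BQ)$ obeys $D^\sharp=-D$. Since $\sharp$ reverses winding numbers, those of $D$ vanish, and $D=e^\ell$ with $\ell$ periodic and holomorphic. Replacing $BQ$ by $e^{-\ell/2}BQ$ multiplies the conjugated matrix by $e^{(\ell^+-\ell)/2}=1+O(\epsilon)$. This factor is $\sharp$-invariant because $\ell^\sharp-\ell$ is constant.

The result is a symmetric $M_2\in SL(2,\mathbb C)$. Its upper left entry $\Lambda$ satisfies $\Lambda=e^{ik}+O(\epsilon)$ and $\Lambda\Lambda^\sharp=1+O(e^{-2\chi/\epsilon})$. Defining $K$ near $k$ by $e^{2iK}=\Lambda/\Lambda^\sharp$, we obtain

$$M_2=R_K+O(e^{-\chi/\epsilon}),\qquad K=K^\sharp=k+O(\epsilon), \tag{S4}$$

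on a fixed complex neighborhood of $J\times\mathbb T^2$.

**Step 3: bounding the amplification.** Let $\omega(E)=\langle K\rangle$, which is real for real $E$. The equation $S^+-S=K-\omega$ is solved by

$$S=\sum_{m\ne0}\frac{\hat K_m\,e^{im\cdot\theta}}{e^{im\cdot\alpha}-1}=S^\sharp .$$

Take $E$ and $\theta$ real, and split the sum into three parts.

- The part with $m_2=0$ is real, since it is $\sharp$-invariant and independent of $\theta_2$.
- The remaining modes with $|m|>\epsilon^{-1/4}$ contribute $o(1)$, by Eq. (3) and $|\hat K_m|\le Ce^{-c|m|}$.
- For all other modes, $\alpha_1\le\epsilon^{3/2}$ gives $e^{im\cdot\alpha}-1=im_2\epsilon\,[1+O(\epsilon^{1/4})]$.

Hence $\epsilon\,{\rm Im}\,S$ converges uniformly to the zero-mean $\theta_2$-antiderivative of ${\rm Im}\,k$. Now ${\rm Im}\,k$ is an odd function of $\cos q\theta_2$, so this antiderivative is $\int_0^{\theta_2}{\rm Im}\,k$. Its modulus is largest at $\theta_2=\pi/2q$. By the monotonicity of $h$ and $|P(x)|<d$, that value is at most $I_2/q$. Thus

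$$|{\rm Im}\,S|\le\frac{I_2+o(1)}{q\epsilon}. \tag{S5}$$

By Eq. (3), $S=O(\epsilon^{-7})$ on a fixed complex neighborhood. Cauchy's estimate then extends Eq. (S5) to all points within $\epsilon^7$ of $J\times\mathbb T^2$.

Conjugation by $R_S$ turns $R_K$ into $R_\omega$. It enlarges the error in Eq. (S4) by at most $e^{2\sup|{\rm Im}\,S|}$. By Eq. (S3), we arrive at

$$M_3=R_\omega e^{f},\qquad \sup\|f\|\le\eta_0:=e^{-c/\epsilon}, \tag{S6}$$

on this thin domain, with $f$ traceless and symmetric. Since $\omega=\bar k+O(\epsilon)$ on a fixed neighborhood and $\bar k'\ne0$, we may use $\omega$ as the parameter in place of $E$, with bounded distortion.

**Step 4: exact Bloch waves.** Call $\rho\in\omega(J)$ *good* if

$$|e^{i(m\cdot\alpha+2\rho)}-1|\ge\epsilon^7(1+|m|)^{-3}\quad\text{for all }m\in\mathbb Z^2 .$$

The other values of $\rho$ have measure $O(\epsilon^7)$. Fix a good $\rho$ and put $z_0=\omega-\rho$.

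Suppose that at stage $n$ the matrix is $R_{\rho+z_n}e^{f_n}$. Here $f_n$ is traceless, symmetric, holomorphic and bounded by $\eta_n$, for $\theta$ in a strip and $|z_n|<4\eta_n$. Write the mean of its diagonal part as $i\nu(z_n)\sigma_z$. By symmetry, $\nu$ is real on the real axis. Solve

$$R_\rho^{-1}Y^+R_\rho-Y=f_n-i\nu\sigma_z$$

by Fourier series, with zero mean on the diagonal. The solution $Y$ is traceless and symmetric. After the strip is narrowed by $\delta_n=2^{-n-2}\epsilon^7$, it obeys $\|Y\|\le\Gamma_n\eta_n$ with $\Gamma_n=C\epsilon^{-7}\delta_n^{-5}$.

Conjugate by $e^Y$. The first-order terms cancel, apart from $i\nu\sigma_z$ and a term of size $|z_n|\,\|Y\|$. This leaves $R_{\rho+z_n+\nu}e^{f_{n+1}}$, where $f_{n+1}$ is traceless, symmetric, and bounded by

$$\eta_{n+1}=C\Gamma_n^2\eta_n^2 .$$

Since $\eta_0$ is exponentially small, $\eta_{n+1}\le\eta_n^{3/2}\le\eta_n/4$ for all $n$ when $\epsilon$ is small.

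Set $z_{n+1}=z_n+\nu(z_n)$. By Rouché's theorem, each $|z_{n+1}|<4\eta_{n+1}$ has exactly one preimage with $|z_n|<3\eta_n$. This preimage is holomorphic in $z_{n+1}$ and is real when $z_{n+1}$ is real. The induction can therefore continue.

The preimages in $z_0$ of the intervals $[-3\eta_n,3\eta_n]$ are nested nonempty compact sets. At a common point we have $z_n\to0$, and the product of the conjugations converges. We obtain a real $\omega_\rho=\rho+O(\eta_0)$ and an analytic $Z_\rho=1+o(1)$ with

$$M_3(\omega_\rho)\,Z_\rho=Z_\rho^+R_\rho . \tag{S7}$$

Undoing the conjugations gives two independent solutions whose values on the $n$th cell are $e^{\pm in\rho}$ times analytic periodic functions of $\theta+n\alpha$. The corresponding real energy belongs to $\mathcal B$.

**Step 5: measure.** For good $\rho,\rho'$, put $U=Z_{\rho'}^{-1}Z_\rho$. Equation (S7) gives

$$U^+R_\rho-R_{\rho'}U=(Z_{\rho'}^+)^{-1}\,[M_3(\omega_\rho)-M_3(\omega_{\rho'})]\,Z_\rho .$$

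Average the upper left entry over $\theta$. By Eq. (S6) and Cauchy's estimate, $\partial_\omega f=o(1)$, so

$$|e^{i\rho}-e^{i\rho'}|\le[1+o(1)]\,|e^{i\omega_\rho}-e^{i\omega_{\rho'}}| .$$

All four angles lie in a fixed compact subset of $(0,\pi)$. Hence $|\rho-\rho'|\le[1+o(1)]\,|\omega_\rho-\omega_{\rho'}|$. The set of all $\omega_\rho$ therefore has outer measure at least $|\omega(J)|-o(1)$, and it lies within $O(\eta_0)$ of $\omega(J)$. The set $\mathcal B$ is measurable, being a countable union of closed sets. Returning to the variable $E$ gives $|J\setminus\mathcal B|\to0$. ∎

### III. Admissible frequencies

The region $\epsilon_0\le\epsilon\le2\epsilon_0$, $0<\alpha_1\le\epsilon^{3/2}$ has area of order $\epsilon_0^{5/2}$. The second condition in Eq. (3) removes area at most $C\epsilon_0^7\sum_{m\neq0}|m|^{-3}=O(\epsilon_0^7)$.

For the metallic means, note that $(l^2+4)(l^4+4)=(l^3+2l)^2+16$ is not a square when $l\ge2$. So $\beta_l$ and $\beta_{l^2}$ are algebraic integers in different quadratic fields.

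For $m\neq0$, let $\zeta$ be the difference between $m_1\beta_{l^2}+m_2\beta_l$ and the nearest integer. It is a nonzero algebraic integer in a quartic field, so its norm has modulus at least one. Its three other conjugates have modulus at most $Cl^2|m|$. Thus $|\zeta|\ge cl^{-6}|m|^{-3}$. Since $\epsilon\sim2\pi/l$ and $\alpha_1\sim2\pi/l^2$, Eq. (3) holds for large $l$.

The same norm argument verifies the hypothesis of Theorem 3 for the golden and bronze means.

### IV. Proofs of Theorems 2 and 3

Let $v(\theta)$ denote the potential at $j=0$.

*Theorem 2, lower bound.* Take a compact interval $J$ inside $\{|E|<2(1-V_R-V_I)\}$. Repeat SM II with the shift by $\pi$ omitted from $\sharp$. Now $k=\arccos[(E-v)/2]$ is real and lies in $(0,\pi)$ for real arguments, and $\bar k'<0$.

On a thin complex neighborhood, ${\rm Re}\,k$ stays away from $0$ and $\pi$, so Step 2 works with some $\chi>0$. In Step 3, ${\rm Im}\,k=0$ gives ${\rm Im}\,S=o(1/\epsilon)$. Thus Eq. (S6) holds, and Steps 4 and 5 are unchanged.

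*Theorem 2, upper bound.* The Thouless formula [17] states that $\gamma(E)=\int\ln|E-E'|\,dn(E')$, where $dn$ is the density of states. The moments of $dn$ are continuous in the frequencies, and its support is uniformly bounded. So $dn$ converges weakly to the distribution of $2\cos\varphi+v(\theta)$.

The map $E'\mapsto\ln|\cdot-E'|$ is continuous into $L^1_{\rm loc}(\mathbb R)$. Therefore

$$\gamma\to\gamma_0=\big\langle h\big((E-v)/2\big)\big\rangle\quad\text{in }L^1_{\rm loc}(\mathbb R).$$

We have $\gamma_0>0$ whenever $|E|>2(1-V_R-V_I)$, whereas $\gamma=0$ on the uniformly bounded set $\mathcal B$. The part of $\mathcal B$ in this range therefore has measure tending to zero. ∎

*Theorem 3.* Theorem 1.2 of Ref. [11] states that, under our Diophantine hypothesis, the LEs of real analytic matrix cocycles on $\mathbb T^2$ are continuous in the uniform norm on a complex strip. Identically singular cocycles are included. Complex $2\times2$ matrices are covered by regarding them as real $4\times4$ matrices.

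Following the treatment of real potentials in Ref. [11], we apply this theorem to

$$\begin{pmatrix}E-v&-t\\t&0\end{pmatrix},$$

whose top exponent is $\gamma+\ln t$. As $t\to0$ we get $\gamma+\ln t\to\mathcal M(E):=\langle\ln|E-v|\rangle$, uniformly for bounded complex $E$. Large $|E|$ does not affect the infimum, because there the recursion gives $\gamma+\ln t\ge\ln(|E|-\sup|v|-t)$.

Averaging first over $\theta_1$, or first over $\theta_2$, yields

$$\mathcal M(E)=\ln V_R+\Big\langle h\Big(\frac{E-2iV_I\cos\theta_2}{2V_R}\Big)\Big\rangle=\ln V_I+\Big\langle h\Big(\frac{E-2V_R\cos\theta_1}{2iV_I}\Big)\Big\rangle .$$

So $\mathcal M$ is nondecreasing in both $|{\rm Re}\,E|$ and $|{\rm Im}\,E|$. Its minimum is

$$\mathcal M(0)=\ln V_>+\langle{\rm arsinh}(w|\cos\varphi|)\rangle,\qquad w=V_</V_> .$$

The last average vanishes at $w=0$ and has derivative $2\arctan(w)/(\pi w)$. This gives Eq. (10).

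For the Hermitian model,

$$\mathcal M(E)=\ln V_>+\Big\langle h\Big(\frac{E-2V_<\cos\varphi}{2V_>}\Big)\Big\rangle\ge\ln V_>,$$

with equality at $E=0$. ∎
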